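\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hb}{{\mathbb H}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\gb}{\overline g}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Total $Q$-Curvature and Quasiconformal Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

This article shows that the integral of the non-local $Q$-curvature of
Fefferman and Graham \cite{FG} controls the conformal structure at infinity
in a uniform norm. Let $(X,g)$ be an oriented 4 dimensional
Poincar\'e--Einstein manifold whose conformal infinity $(M,[h])$ has positive
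Yamabe constant. The integral of $Q$ is at most $4\pi^2$, its value for
hyperbolic space. We prove that if it is close to $4\pi^2$, then there is a
quasiconformal homeomorphism from $(M,[h])$ to the round sphere whose
dilatation $K$ satisfies
\begin{equation}\label{main}
K-1\leq C\Big(4\pi^2-\int_M Q\,dv_h\Big)^{1/2}.
\end{equation}
The constant $C$ is universal, and the exponent $1/2$ is optimal. No bound is
assumed on the curvature of $h$, and nothing further is assumed about the
topology of $X$ or $M$.

In odd dimensions $Q$ depends on the interior metric, and it was pointed out
in \cite{FG} that this might restrict what $Q$ can tell about the conformal
structure. The closest earlier results are topological.
Chang--Qing--Yang \cite{CQY} showed that $M$ is diffeomorphic to the sphere
if the renormalized volume, which is $\frac13\int_MQ\,dv_h$, is large enough
compared with $\chi(X)$. Li--Qing--Shi \cite{LQS} showed that $g$ has pinched
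negative curvature if the Yamabe constant of $M$ is nearly maximal. The
compactness theorems of Chang--Ge--Qing \cite{CGQ} go in the other direction:
they assume control of $h$ and deduce control of $g$. The Yamabe constant
cannot replace the total $Q$-curvature in \eqref{main}, since it is nearly
maximal on $S^1\times S^2$ with a long circle. In even dimensions,
Bonk--Heinonen--Saksman \cite{BHS} obtained bi-Lipschitz coordinates from
small $Q$-curvature. There the conformal structure is flat and the conformal
factor is to be controlled; here the conformal structure is the unknown.

We deduce \eqref{main} from a pinching theorem which holds in all dimensions
and does not use the Einstein equation. Let $\rho$ be the deviation of the
sectional curvature from $-1$. A complete simply connected manifold with
$\rho$ uniformly small need not be quasi-isometric to $\Hb^{n+1}$; Pansu
\cite{Pa} showed this for the metrics
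$dr^2+e^{2r}|dy'|^2+e^{2(1+\ep)r}dy_n^2$. We show that this cannot happen for
any finite exponent. If $\rho$ has small norm $\ep$ in an $\ell^p$ sense,
$p<\infty$, then the manifold is $(1+Cp\ep)$-bi-Lipschitz to $\Hb^{n+1}$.
Earlier constructions of a conformal structure at infinity from curvature
conditions, such as \cite{BG}, assume exponential decay and integrate along
rays. For Einstein metrics, integral conditions on the Weyl tensor were
studied in \cite{GJS} for $p<n/2$. Under our hypothesis the integral of
$\rho$ along a ray can be arbitrarily large, so this integration gives no
bound on the distortion of geodesic coordinates.

We look instead for coordinates whose differentials approximate a moving
coframe $\theta$, in the spirit of \cite{MS} and \cite{HK}. They exist if the
integral of $\theta$ over every closed curve is small compared with its
length. An inequality of this kind in Euclidean space is due to
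Bourgain--Brezis--Mironescu \cite{BBM}, and it is dual to the theorem of
Bourgain--Brezis \cite{BB} on bounded primitives. We have to prove ours before
any coordinates are available. In \S 3 we do so for curves which do not return
often to the same place, by an induction on scales which also shows that there
are no short cuts near infinity. In \S 4 we cut an arbitrary closed curve into
such curves, by the surgery of Hernandez--Spector \cite{HS}, and construct the
map. In \S 5 we prove \eqref{main} and the optimality of the exponent.

Our result is limited to total $Q$-curvature near its maximum. We have not
been able to decide whether every positive lower bound on $\int_MQ\,dv_h$
bounds the dilatation when $X$ is the ball. Nor do we address the existence or
uniqueness of the Einstein extension; see \cite{Lo}, \cite{MWYZ} for recent
existence results on $S^3$.

\section{Background}\label{backg}

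By a Poincar\'e--Einstein manifold we mean the interior $X$ of a compact
connected $(n+1)$-manifold with boundary $M$, together with a metric $g$ such
that $\Ric(g)=-ng$ and $x^2g$ extends to a smooth metric up to $M$ for a
defining function $x$. Each metric $h$ in the induced conformal class
determines a defining function $x=x_h$ near $M$ for which
$g=x^{-2}(dx^2+h_x)$ and $h_0=h$.

Let $n=3$. Then
\begin{equation}\label{volform}
dv_{h_x}=\Big(1-\frac{R_h}{8}x^2+O(x^4)\Big)dv_h,
\end{equation}
and the renormalized volume $V$ is the constant term in the expansion of
$\vol_g\{x>t\}$ as $t\to0$. With the positive Laplacian, the equation
$\Delta_gU=3$ has a unique solution $U=\log x+ax^2+Bx^3+\cdots$, and the
$Q$-curvature of \cite{FG} is $Q=3B$. Green's identity gives
\begin{equation}\label{QV}
\int_MQ\,dv_h=3V.
\end{equation}
The family $h_x$ is taken to be even in \cite{FG}, but these two facts use
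only that \eqref{volform} has no terms in $x$ or $x^3$.

Write $Y(M)$ for the Yamabe constant of $[h]$, so that
$Y(S^3)=6(2\pi^2)^{2/3}$. We shall use the following results about an oriented
Poincar\'e--Einstein 4-manifold. Anderson \cite{A} proved that
\begin{equation}\label{GB}
8\pi^2\chi(X)=\frac14\int_X|W|^2\,dv_g+6V,
\end{equation}
where $W$ is the Weyl tensor. If $Y(M)>0$, then $M$ is connected \cite{WY}.
If $Y(M)>0$ and $V>0$, then $\pi_1(X)$ is finite \cite{CQY}. Finally, by
\cite{LQS} there is a universal $\delta_1>0$ such that
\begin{equation}\label{pinch}
Y(M)\geq(1-\delta_1)Y(S^3)\quad\Longrightarrow\quad |\sec_g+1|\leq 1/2.
\end{equation}

The linear dilatation of a homeomorphism $\phi$ between Riemannian manifolds
at a point $y$ is
$$
\limsup_{t\to0}\;
\frac{\max\{d(\phi(y),\phi(y')):d(y,y')=t\}}
{\min\{d(\phi(y),\phi(y')):d(y,y')=t\}}.
$$
It depends only on the conformal classes. We say that a quasiconformal
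homeomorphism is $K$-quasiconformal if this quantity is at most $K$ almost
everywhere.

Now let $(X,g)$ be any complete manifold of dimension $n+1$. Denote its
distance by $d$ and its closed balls by $B(z,t)$. Let $\rho(z)$ be the maximum
of $|\sec_g+1|$ over the 2-planes at $z$. A set $Z\subset X$ is
{\em separated} if its points are at mutual distance at least 1. For
$1\leq p<\infty$ put
\begin{equation}\label{norm}
\|\rho\|_p=\sup_{Z\text{ separated}}\Big(\sum_{z\in Z}\rho(z)^p\Big)^{1/p}.
\end{equation}
In particular $\sup\rho\leq\|\rho\|_p$.

Suppose that $X$ is simply connected and negatively curved. A geodesic ray $c$
determines an ideal point $\xi$ and a $C^1$ Busemann function
$\beta=\lim_{t\to\infty}(d(c(t),\cdot)-t)$. In \S 3 and \S 4 we write
$$
x=e^{-\beta},\qquad \gb=x^2g,\qquad X_\ell=\{x\geq\ell\},
$$
and call $x$ the height. Note that $|dx|_{\gb}=1$. The model is
$\Hb^{n+1}=\R_+\times\R^n$ with $g_0=x^{-2}(dx^2+|dy|^2)$ and $\xi=\infty$.
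Rays to $\xi$ will be called vertical. Let $z^t$ be the point at distance $t$
from $z$ on the vertical ray through $z$. Then $x(z^t)=e^tx(z)$, and
$d(z^t,w^t)\leq d(z,w)$ for $t\geq0$. The horoballs $X_\ell$ are convex. The
nearest point projection $\pi_\ell:X\to X_\ell$ raises each point of height
less than $\ell$ vertically to height $\ell$. It does not increase $d$, and
$\pi_\ell\pi_\lambda=\pi_\ell$ for $\lambda\leq\ell$.

\section{Local Considerations}\label{local}

In this section $X$ is complete and simply connected, $\ep=\|\rho\|_p$, and
$p\ep\leq\ep_0$ for a small $\ep_0=\ep_0(n)$. We fix a ray $c$. Constants $C$
depend only on $n$. Set
$$
f(z)=\int_0^\infty e^{-t/2}\rho(z^t)\,dt,
$$
so that $f\leq2\ep$. We begin by constructing a substitute for the form $dy$
of the model.

\begin{proposition}\label{frame}
There is a continuous $\R^n$-valued 1-form $\theta$ on $X$ with
$\gb=dx^2+|\theta|^2$ and with the following properties.
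\begin{enumerate}
\item[(a)] If $P$ is a closed geodesic polygon through $z$ of $g$-length
$L\leq14$, then
$$
\Big|\int_P\theta\Big|\leq C\,x(z)\,L^2\max_{B(z,7)}f.
$$
\item[(b)] If $\sigma$ is the geodesic from $a$ to $b$ and $d(a,b)\leq4$, then
the distance in $\Hb^{n+1}$ from $(x(a),0)$ to $(x(b),\int_\sigma\theta)$ is
at least $d(a,b)-C\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in polar coordinates about $c(j)$ and then let $j\to\infty$. Let
$r=d(c(j),\cdot)$ and $x_j=e^{j-r}$. Let $S$ be the shape operator of the
level sets of $r$, and put $T=S-I$. Comparison gives $|T|\leq1/2$ for
$r\geq2$. Thus a field $Y$ tangent to the level sets and commuting with
$\pa_r$ satisfies
\begin{equation}\label{jacobi}
|Y|(r-t)\leq e^{-t/2}|Y|(r),\qquad 0\leq t\leq r-2.
\end{equation}

Let $\Sigma=\{r=2\}$. Transport an orthonormal basis of $T_{c(j-2)}\Sigma$
along the geodesics of $X$ through $c(j-2)$, project to $T\Sigma$, and
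orthonormalize. This gives a frame $e_1,\dots,e_n$ on a ball of fixed radius
in $\Sigma$, with connection forms bounded by $C$. Extend it by parallel
transport along $\pa_r$. By \eqref{jacobi}, its domain contains any given
compact set once $j$ is large. Let $e^i$ be the dual forms, with
$e^i(\pa_r)=0$, and let $A^i_k=\langle\nabla e_k,e_i\rangle$. Then
$A(\pa_r)=0$ and
$$
\pa_r\big(A^i_k(Y)\big)=\langle R(\pa_r,Y)e_k,e_i\rangle=O(\rho|Y|),
$$
because this component vanishes for constant curvature. The Riccati equation
reads $\nabla_{\pa_r}T+2T+T^2=O(\rho)$. Integrating these two equations and
using \eqref{jacobi}, we obtain
$$
|T|+|A|\leq Cf_j,\qquad
f_j(z)=e^{-(r-2)/2}+\int_0^{r-2}e^{-t/2}\rho(z_j^t)\,dt.
$$
Here $z_j^t$ is the point at distance $t$ from $z$ on the segment to $c(j)$.
Note that $f_j\to f$ locally uniformly.

Put $\theta_j^i=x_je^i$. The first structure equation gives
$$
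d\theta^i_j=x_j\sum_k\big(T_{ik}\,dr-A^i_k\big)\wedge e^k,
\qquad\text{so}\qquad |d\theta_j|_g\leq Cx_jf_j.
$$
The geodesic cone over $P$ with vertex $z$ lies in $B(z,7)$ and has area at
most $CL^2$. Hence Stokes' theorem gives (a) for $x_j,\theta_j,f_j$.

For (b), let $v_0=dr(\sigma')$ and $v=(e^i(\sigma'))$, where $\sigma$ has unit
speed. The geodesic equation is
$$
v_0'=|v|^2+O(f_j),\qquad v'=-v_0v+O(f_j).
$$
The curve $t\mapsto(x_j(\sigma(t)),\int_{\sigma[0,t]}\theta_j)$ in $\Hb^{n+1}$
has velocity with the same components $(v_0,v)$ in the frame $-x\pa_x$,
$x\pa_{y_i}$. Without their error terms, these equations are the geodesic
equations of $\Hb^{n+1}$. By Gronwall's inequality the curve therefore stays
within $C\max_\sigma f_j$ of a unit speed geodesic.

The frames $(\pa_r,e_1,\dots,e_n)$ have covariant derivatives bounded
independently of $j$. So a subsequence of $(dx_j,\theta_j)$ converges locally
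uniformly to a coframe $(dx,\theta)$, and both estimates pass to the limit.
\end{proof}

Observe that $\theta$ vanishes along vertical rays. For $\tau>0$, let $d_\tau$
be the length distance of $(X_\tau,\gb)$. Since $\gb\geq\tau^2g$ on $X_\tau$,
it is realized by minimizing curves. We call a curve in $X_\tau$, parametrized
by $\gb$-arclength, {\em thin} if it spends time at most $10t$ in each
$d_\tau$-ball of radius $t\geq\tau$. Minimizing curves are thin. Denote by
$u_\ell(a,b)$ the integral of $\theta$ over the geodesic from $\pi_\ell a$ to
$\pi_\ell b$.

\begin{lemma}\label{dyadic}
Let $\tau,\ell>0$, and suppose that for $a,b\in X_\tau$,
\begin{equation}\label{weak}
d_\tau(a,b)\leq\lambda\leq\ell\quad\Longrightarrow\quad
d(\pi_\lambda a,\pi_\lambda b)\leq4.
\end{equation}
Then every thin curve $\gamma:[0,\ell]\to X_\tau$ satisfies
$$
\Big|\int_\gamma\theta-u_\ell(\gamma(0),\gamma(\ell))\Big|\leq Cp\ep\,\ell.
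$$
\end{lemma}

\begin{proof}
Let $\ell_k=2^{-k}\ell$. For a dyadic interval $I\subset[0,\ell]$ of length
$\ell_k$, let $a_I,b_I$ be the endpoints of $\gamma|_I$, and set
$$
u_I=u_{\ell_k}(a_I,b_I),\qquad q_I=\pi_{\ell_k}a_I,\qquad
E_I=u_{I'}+u_{I''}-u_I,
$$
where $I',I''$ are the halves of $I$. Once $\ell_k\leq\tau$, the sum of the
$u_I$ with $|I|=\ell_k$ is the integral of $\theta$ over a geodesic polygon
inscribed in $\gamma$. It tends to $\int_\gamma\theta$ as $k\to\infty$. So it
suffices to show that $\sum_I|E_I|\leq Cp\ep\ell$.

The quantity $E_I$ is the integral of $\theta$ over a closed polygon $P_I$
through $q_I$. This polygon has three sides of length at most 4, by
\eqref{weak}, and two vertical sides of length at most $\log2$. Thus
Proposition~\ref{frame}(a) applies to it. Call $I$ {\em low} if
$x(a_I)\leq2|I|$, and {\em high} otherwise. Since $|dx|_{\gb}=1$, every dyadic
interval containing a low interval is low.

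If $I$ is high, then $|I|<x(a_I)/2\leq x\leq3x(a_I)/2$ on $\gamma(I)$. So
$P_I$ is a triangle inscribed in $\gamma|_I$, with perimeter at most
$4|I|/x(a_I)$. Therefore $|E_I|\leq C\ep|I|^2/x(a_I)$, and
\begin{equation}\label{high}
\sum_{I\text{ high}}|E_I|\leq
C\ep\int_0^\ell\sum_{\{k:\,\ell_k<x(\gamma(t))\}}
\frac{\ell_k}{x(\gamma(t))}\,dt\leq C\ep\ell.
\end{equation}

Now let $I$ be low, with $|I|=\ell_k$. Then $\ell_k\leq x(q_I)\leq2\ell_k$ and
$|E_I|\leq C\ell_k\max_{B(q_I,7)}f$. For $0\leq i\leq k$, let $I_i\supset I$
be the dyadic interval of length $\ell_{k-i}$. Suppose that $z\in B(q_I,7)$
and $i\log2\leq t\leq(i+1)\log2$. Then
$$
d(z^t,q_I^t)\leq7,\qquad d(q_I^t,\pi_{\ell_{k-i}}a_I)\leq\log4,\qquad
d(\pi_{\ell_{k-i}}a_I,q_{I_i})\leq4,
$$
the last by \eqref{weak}. Writing $\rho_J=\max_{B(q_J,13)}\rho$, we conclude
that
$$
f(z)\leq\sum_{i=0}^k2^{-i/2}\rho_{I_i}+2^{1-k/2}\ep.
$$
Multiply by $|I|$ and sum over the low intervals. The intervals of a given
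length inside $J$ have total length at most $|J|$, so
\begin{equation}\label{low}
\sum_{I\text{ low}}|E_I|\leq C\ep\ell+C\sum_{J\text{ low}}|J|\,\rho_J.
\end{equation}

Here we use that $\gamma$ is thin. Fix $k$. For each low $J$ of length
$\ell_k$, choose $z_J\in B(q_J,13)$ with $\rho(z_J)=\rho_J$. If
$d(z_J,z_{J'})<1$, then $d(q_J,q_{J'})\leq27$. The geodesic from $q_J$ to
$q_{J'}$ then lies in $X_\tau$ and has $\gb$-length at most $C\ell_k$. The
vertical segments from $a_J$ to $q_J$ and from $a_{J'}$ to $q_{J'}$ have
$\gb$-length at most $\ell_k$. Hence $\gamma(J')$ lies in the $d_\tau$-ball
about $a_J$ of radius $C_1\ell_k$, for an absolute constant $C_1\geq2$. This
radius is at least $\tau$, because $\tau\leq x(a_J)\leq2\ell_k$. So for each
$J$ there are at most $10C_1$ such $J'$.

It follows that the family $(z_J)$ splits into a bounded number of separated
sets, so that $\sum\rho_J^p\leq C\ep^p$. There are at most $2^k$ terms, and
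H\"older's inequality gives
$$
\sum_{J\text{ low},\ |J|=\ell_k}|J|\,\rho_J
\leq C\ell_k\,2^{k(1-1/p)}\ep=C\,2^{-k/p}\ep\ell.
$$
Since $\sum_k2^{-k/p}\leq2p$, the lemma follows from \eqref{high} and
\eqref{low}.
\end{proof}

The hypothesis \eqref{weak} says that a curve cannot save much length by
passing close to infinity. It fails in general if $\rho$ is only uniformly
small. In our situation it improves itself.

\begin{proposition}\label{thin}
If $\ep_0$ is small enough, then \eqref{weak} holds for all $\tau,\ell>0$.
Consequently every closed thin curve $\gamma$ of $\gb$-length $\ell$ satisfies
$|\int_\gamma\theta|\leq Cp\ep\,\ell$.
\end{proposition}

\begin{proof}
Fix $\tau$, and let $H(\ell)$ be the statement \eqref{weak} with 2 in place of
4. Then $H(\tau)$ holds, since $\gb\geq\tau^2g$ on $X_\tau$ and $\pi_\lambda$
is the identity there for $\lambda\leq\tau$. It suffices to show that
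$H(\ell/2)$ implies $H(\ell)$.

Assume $H(\ell/2)$ and let $d_\tau(a,b)\leq\lambda\leq\ell$. Using the
midpoint of a minimizing curve $\gamma$ from $a$ to $b$, we get
$d(\pi_{\lambda/2}a,\pi_{\lambda/2}b)\leq4$. Applying $\pi_\lambda$ shows that
\eqref{weak} holds.

To replace 4 by 2 we may assume $\lambda=d_\tau(a,b)>0$, because further
projection does not increase $d$. Lemma~\ref{dyadic} gives
$|u_\lambda(a,b)-\int_\gamma\theta|\leq Cp\ep\lambda$. The vector
$\int_\gamma(dx,\theta)$ has Euclidean length at most $\lambda$, and
$|x(\pi_\lambda a)-x(\pi_\lambda b)|\leq|x(a)-x(b)|$. Hence the points
$$
(x(\pi_\lambda a),0),\qquad (x(\pi_\lambda b),u_\lambda(a,b))
$$
are at Euclidean distance at most $(1+Cp\ep)\lambda$. Both have height at
least $\lambda$, so their hyperbolic distance is at most $1+Cp\ep$.
Proposition~\ref{frame}(b) now gives
$d(\pi_\lambda a,\pi_\lambda b)\leq1+Cp\ep\leq2$.

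The last assertion follows from Lemma~\ref{dyadic}, since $u_\ell(a,a)=0$.
\end{proof}

\section{Global Considerations}\label{global}

We can now prove the pinching theorem.

\begin{theorem}\label{bilip}
There are $\ep_0,C>0$, depending only on $n$, with the following property.
Let $(X,g)$ be a complete simply connected manifold of dimension $n+1$. Let
$1\leq p<\infty$, and suppose that $\ep=\|\rho\|_p$ satisfies
$p\ep\leq\ep_0$. Then for any Busemann function $\beta$ there is a smooth
$F:X\to\R^n$ such that $\Phi=(e^{-\beta},F)$ is a $C^1$ diffeomorphism onto
$\Hb^{n+1}$ and
\begin{equation}\label{distortion}
(1+Cp\ep)^{-1}g\leq\Phi^*g_0\leq(1+Cp\ep)\,g.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\ep>0$. Write $L(\gamma)$ for $\gb$-length. We claim that every
closed rectifiable curve satisfies
\begin{equation}\label{loops}
\Big|\int_\gamma\theta\Big|\leq\kappa L(\gamma),\qquad \kappa=Cp\ep.
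\end{equation}

Choose $\tau$ so that $\gamma\subset X_\tau$, and parametrize $\gamma$ by
arclength on $[0,L(\gamma)]$. Call a subarc {\em wasteful} if its length is at
least $\tau$ and at least twice the $d_\tau$-distance between its endpoints.
If $L(\gamma)\geq\tau$, then $\gamma$ itself is wasteful. By compactness there
is then a shortest wasteful subarc $\alpha$, of length $\lambda$ say. Let
$\alpha'$ be a $d_\tau$-minimizing curve with the same endpoints, so that
$L(\alpha')\leq\lambda/2$.

Neither half of $\alpha$ has a wasteful subarc. So each half spends time at
most $4t$ in a ball of radius $t\geq\tau$, and $\alpha'$ spends time at most
$2t$ there. Thus the closed curve formed by $\alpha$ and $\alpha'$ is thin.
Its length is at most $3\lambda/2$.

Replace $\alpha$ by $\alpha'$ in $\gamma$. This shortens $\gamma$ by at least
$\lambda/2\geq\tau/2$. After finitely many repetitions there remains a closed
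curve of length less than $\tau$, which is also thin. We have written
$\int_\gamma\theta$ as a sum of integrals over closed thin curves of total
length at most $3L(\gamma)$. So \eqref{loops} follows from
Proposition~\ref{thin}.

Fix a base point and define
$$
F_0^i(z)=\inf_\gamma\Big(\int_\gamma\theta^i+\kappa L(\gamma)\Big),
$$
where $\gamma$ ranges over the curves from the base point to $z$. By
\eqref{loops} the infimum is finite. For any curve $\gamma$ from $z$ to $z'$,
concatenation with $\gamma$ and with its reverse shows that
$$
\Big|F_0^i(z')-F_0^i(z)-\int_\gamma\theta^i\Big|\leq\kappa L(\gamma).
$$
Hence $F_0$ is locally Lipschitz and $|dF_0^i-\theta^i|_{\gb}\leq\kappa$
almost everywhere. Since $\theta$ is continuous, mollification and a partition
of unity give a smooth $F$ with $|dF^i-\theta^i|_{\gb}\leq2\kappa$.

Now $\Phi^*g_0=x^{-2}(dx^2+|dF|^2)$ and $g=x^{-2}(dx^2+|\theta|^2)$, so
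\eqref{distortion} holds if $\ep_0$ is small. In particular $\Phi$ is a local
diffeomorphism. By \eqref{distortion} and the completeness of $g$, it is a
covering map. Since $\Hb^{n+1}$ is simply connected, it is a diffeomorphism.
\end{proof}

A bi-Lipschitz map between negatively curved spaces always extends to their
boundaries. The fact that $\Phi$ preserves the height allows us to estimate
the dilatation of the extension without loss.

\begin{corollary}\label{qc}
There are $\ep_1,C>0$, depending only on $n$, with the following property. Let
$(X,g)$ be a simply connected Poincar\'e--Einstein manifold of nonpositive
sectional curvature. Let $1\leq p<\infty$, and suppose that
$p\|W\|_{L^p}\leq\ep_1$. Then there is a $K$-quasiconformal homeomorphism from
$(M,[h])$ to the round sphere with
$$
K\leq1+Cp\|W\|_{L^p}.
$$
\end{corollary}

\begin{proof}
The sectional curvatures lie in $[-n,0]$. The Bochner formula for the Weyl
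tensor of an Einstein metric then gives $\Delta_g|W|\leq C|W|$ weakly. Since
the injectivity radius is infinite, the mean value inequality and H\"older's
inequality give
$$
\rho(z)\leq|W|(z)\leq C\|W\|_{L^1(B(z,1/2))}\leq C\|W\|_{L^p(B(z,1/2))}.
$$
Summing over a separated set yields $\ep=\|\rho\|_p\leq C\|W\|_{L^p}$. So
Theorem~\ref{bilip} applies.

We recall two standard facts about a conformally compact metric; see
\cite{Ma}. A geodesic segment contained in $\{x_h\leq\delta\}$ has length
$O(\delta)$ for the metric $x_h^2g$. And when $X$ is simply connected and
negatively curved, $M$ is its ideal boundary. Thus $\Phi$ extends to a
homeomorphism $\phi:M\to\R^n\cup\{\infty\}$, and $\phi(\xi)=\infty$.

We claim that $x/x_h$ extends continuously and positively to
$M\setminus\{\xi\}$. Let $y\neq\xi$. By the first fact there is $\delta>0$
such that, for all $z$ near $y$, the vertical ray from $z$ meets the compact
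set $X\setminus\{x_h<\delta\}$. The gradient line of $x_h$ from $z$ is also a
geodesic, and it meets the same set. This set is at distance
$\log(\delta/x_h(z))$ from $z$, and $\sec_g\leq-1/4$. So the angle between the
two geodesics at $z$ is $O(x_h^{1/2})$. Their unit tangents are $\nabla\log x$
and $\nabla\log x_h$, and therefore
$$
|d\log(x/x_h)|_{x_h^2g}=O(x_h^{-1/2})
$$
near $y$. This is integrable in $x_h$, and the claim follows. The constants in
this paragraph may depend on $g$ and $y$, since only continuity is needed.

Consequently $\gb$ extends to a continuous metric up to $M\setminus\{\xi\}$,
and it induces there a metric conformal to $h$. By \eqref{distortion}, $\Phi$
is $(1+Cp\ep)$-bi-Lipschitz from the length distance of $\gb$ to the Euclidean
distance on $\R_+\times\R^n$. This property passes to the boundary by
continuity. Hence the linear dilatation of $\phi$ is at most $(1+Cp\ep)^2$ at
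every point other than $\xi$. An isolated point is removable for
quasiconformal maps.
\end{proof}

\section{The Total $Q$-Curvature}\label{total}

We return to $n=3$. In this section $x$ again denotes the defining function
associated to $h$.

\begin{theorem}\label{stability}
There are universal constants $\delta_0,C>0$ with the following property. Let
$(X,g)$ be an oriented Poincar\'e--Einstein 4-manifold with $Y(M)>0$, and put
$$
D=4\pi^2-\int_MQ\,dv_h.
$$
Then $D\geq0$. If $D\leq\delta_0$, then $(X,g)$ is $(1+C\sqrt D)$-bi-Lipschitz
to $\Hb^4$, and there is a $(1+C\sqrt D)$-quasiconformal homeomorphism from
$(M,[h])$ to the round sphere.
\end{theorem}

In order to apply \eqref{pinch} we need an elementary volume comparison.

\begin{lemma}\label{comparison}
If $Y(M)>0$, then $\int_MQ\,dv_h\leq4\pi^2\big(Y(M)/Y(S^3)\big)^{3/2}$.
\end{lemma}

\begin{proof}
Let $h$ be a Yamabe minimizer with $R_h=6$, so that
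$\vol(h)=2\pi^2(Y(M)/Y(S^3))^{3/2}$. Follow each gradient line of $x$ inward,
as a geodesic with arclength parameter $\log x$, for as long as it minimizes
the distance to the level sets near $M$. These geodesics cover $X$.

Along one of them write $dv_g=J\,dv_h\,dx/x$ and $H=-x\pa_x\log J$. By
\eqref{volform}, $H=3+\frac32x^2+O(x^4)$. The Riccati inequality is
$x\pa_xH\geq H^2/3-3$. So $H>3$, and $\zeta=(H-3)/(H+3)$ satisfies
$x\pa_x\zeta\geq2\zeta$. Hence $x^2/4\leq\zeta<1$. It follows that $x<2$
before the cut point, and that $J\leq x^{-3}(1-x^2/4)^3$. Therefore
\[
\begin{split}
\vol_g\{x>t\}&\leq\vol(h)\int_t^2\frac{(1-x^2/4)^3}{x^4}\,dx\\
&=\vol(h)\Big(\frac1{3t^3}-\frac3{4t}+\frac23+o(1)\Big).
\end{split}
\]
By \eqref{volform}, the divergent terms on the two sides agree. Thus
$V\leq\frac23\vol(h)$, and \eqref{QV} gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
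Lemma~\ref{comparison} and Aubin's inequality $Y(M)\leq Y(S^3)$ show that
$D\geq0$. If $\delta_0$ is small, the lemma and \eqref{pinch} show that $g$
has negative curvature, so $\pi_1(X)$ is torsion-free. Also $V>0$, so
$\pi_1(X)$ is finite. Hence $X$ is simply connected, and $\chi(X)=1$ by the
Cartan--Hadamard theorem. Now \eqref{QV} and \eqref{GB} give
\begin{equation}\label{energy}
\int_X|W|^2\,dv_g=8D.
\end{equation}
Apply Corollary~\ref{qc} with $p=2$. Its proof also gives
$\|\rho\|_2\leq C\sqrt D$, so Theorem~\ref{bilip} provides the bi-Lipschitz
map.
\end{proof}

\begin{proposition}\label{sharp}
In the bound for the dilatation in Theorem~\ref{stability}, $C\sqrt D$ cannot
be replaced by any function which is $o(\sqrt D)$ as $D\to0$.
\end{proposition}

\begin{proof}
The Berger metric $h_t=\sigma_1^2+\sigma_2^2+(1+t)\sigma_3^2$ represents the
conformal infinity of Pedersen's self-dual Einstein metric on the ball
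\cite{Pe}. The Weyl energy of that metric is a fixed multiple of the absolute
value of the eta invariant of $h_t$, which is $2t^2/3$; see \cite{Hi}. So by
\eqref{energy}, $D$ is a fixed multiple of $t^2$.

Suppose that, along a sequence $t\to0$, there are $(1+o(t))$-quasiconformal
maps $\phi_t$ from $(S^3,h_t)$ to the round sphere. In a stereographic chart,
$h_t$ is conformal to $I+tk+O(t^2)$ with $k$ trace-free. So $\phi_t$ is
$(1+O(t))$-quasiconformal in the Euclidean sense. Reshetnyak's stability
theorem \cite{R} states that a $K$-quasiconformal map of a ball in $\R^3$,
with $K$ near 1, can be followed by a M\"obius transformation so as to lie
within $C(K-1)$ of the identity in $W^{1,2}$ of a smaller ball. We may thus
write $\phi_t=\mathrm{id}+t\,w_t$ on a ball, with $w_t$ bounded in $W^{1,2}$.

Our assumption says that
$$
(\nabla\phi_t)^T\nabla\phi_t=\tfrac13|\nabla\phi_t|^2\,(I+tk+o(t)).
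$$
Take trace-free parts and divide by $t$. We find that the trace-free part of
$\nabla w_t+(\nabla w_t)^T$ tends to $k$ in $L^1$. The linearized Cotton
operator annihilates these tensors in the sense of distributions, so it
annihilates $k$. This is a contradiction, because the Cotton tensor of $h_t$
has nonzero derivative at $t=0$.
\end{proof}

\end{document}
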